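\documentclass[11pt,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{introtheorem}{Theorem}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fX}{\mathfrak{X}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\pr}{pr}

\title[Fredholm operators and Lubin--Tate Iwasawa theory]
{Fredholm operators and perfectness in Lubin--Tate Iwasawa theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

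\begin{document}

\begin{abstract}
We give a short proof of the theorem of Schneider and Steingart on the
finite presentation and the rank of $M^{\Psi=1}$ for an analytic
Lubin--Tate $(\varphi,\Gamma)$-module $M$. Both assertions come from a
single Fredholm property on a closed annulus. The argument uses neither
Galois cohomology nor the cohomology of families. It works over every
complete coefficient field in $\CC_p$ and gives an intrinsic proof of the
Euler--Poincar\'e formula for analytic cohomology.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $K$ be a finite extension of $\QQ_p$, let $K_\infty=\bigcup K_n$ be the
Lubin--Tate tower of a uniformiser, and write $\Gamma_K=\Gal(K_\infty/K)$
and $\Gamma_n=\Gal(K_\infty/K_n)$. Let $F$ be a complete field with
$K\subseteq F\subseteq\CC_p$. For a $K$-analytic
$(\varphi,\Gamma_K)$-module $M$ over the Robba ring $\cR_F$, the role of
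Iwasawa cohomology is played by
\[
C_\Psi(M)=[M\xrightarrow{\Psi-1}M],
\]
where $\Psi$ is the trace of $\varphi$, normalised by $\Psi\varphi=1$. This
is a complex of modules over the algebra $\cD^K(\Gamma_K,F)$ of
$K$-analytic distributions. For the cyclotomic tower it is perfect by work
of Kedlaya, Pottharst and Xiao (cf.\ \cite{KPX}). For Lubin--Tate towers
Steingart treated trianguline modules over large coefficient fields
(cf.\ \cite{SteIw}). Recently M.~Schneider and Steingart proved the case
$F=K$ of the following statement (cf.\ \cite[Theorem~3]{SS}).

\begin{introtheorem}[cf.\ Theorem \ref{thm:main}]\label{intro:main}
Let $n$ be such that $\Gamma_n\cong o_K$ as $K$-analytic groups. Over
$\cD^K(\Gamma_n,F)$ the module $M^{\Psi=1}$ is finitely presented, hence
coadmissible, and
\[
\rank M^{\Psi=1}=[\Gamma_K:\Gamma_n]\rank(M).
\]
The complex $C_\Psi(M)$ is perfect over $\cD^K(\Gamma_n,F)$ and over
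$\cD^K(\Gamma_K,F)$.
\end{introtheorem}

The proof in \cite{SS} has three stages. Coadmissibility over $\CC_p$ is
deduced from the finiteness of analytic cohomology in families
\cite{SteFin} and from the deformations studied in \cite{SteIw}. A descent
theorem for coadmissible modules leads back to $K$. The rank is then read
off from an Euler--Poincar\'e formula, which rests on the equivalence with
$B$-pairs, on partial Selmer groups and ultimately on Tate's formula. The
authors ask whether this last step can be carried out within the theory of
$(\varphi,\Gamma_K)$-modules.

The proof given here needs none of these ingredients. We truncate
$M^{\Psi=1}$ at a large radius and obtain a Banach space $X_m$. The
operator $1-\varphi$ sends $X_m$ to the kernel $E_m$ of $\Psi$ on the
outermost annulus. Over $\CC_p$, the space $E_m$ consists of vector-valued
Laurent series in a coordinate $Z_m$ of the distribution algebra. The main
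point is that the projection of $X_m$ to the non-negative powers of $Z_m$
is Fredholm (Proposition \ref{prop:fredholm}). By an elementary lemma, a
submodule with such a projection is finitely generated \emph{and has full
rank}, so finiteness and rank are obtained together. To pass from $\CC_p$
to $F$ we embed $(1-\varphi)M^{\Psi=1}$ as a closed submodule of a finite
free module. Apart from basic facts on annuli and Banach spaces, the only
inputs are $p$-adic Fourier theory and the ring theory of the distribution
algebra, both recalled in Section \ref{sec:prelim}.

The Euler--Poincar\'e formula now becomes a consequence, which answers the
question above.

\begin{introtheorem}[cf.\ Corollary \ref{cor:EP}]
The analytic cohomology of $M$ with respect to $\Gamma_n$ is
finite-dimensional, with Euler--Poincar\'e characteristic
$-[\Gamma_K:\Gamma_n]\rank(M)$.
\end{introtheorem}

Several steps adapt known ideas. Splitting a Laurent series into its
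positive and negative parts in order to control the cokernel of $\Psi-1$
is the method of \cite[Proposition 3.3.2]{KPX}. Compactness of restriction
maps underlies the Cartan--Serre arguments of Kedlaya and Liu \cite{KL}.
Closest to our approach is the work of Jain \cite{Jain} on cyclotomic
pseudorigid families, where a Cartan--Serre argument shows that the
$\psi$-invariants on closed annuli are finitely generated. Lemma
\ref{lem:Z} is the one-annulus case of the known structure theorem for
$M^{\Psi=0}$ (cf.\ \cite[Theorem 3.1.1]{KPX}, \cite{SV}, \cite{SteFin}),
and we prove it by the same comparison of $Z_m$ with the variable of the
Robba ring. Lemma \ref{lem:lattice} is modelled on the description of
shift-invariant subspaces in the theory of loop groups (cf.\
\cite[Chapter 8]{PS}). From \cite{SS} we take the idea of descending along
a linear retraction of $\CC_p$ onto the coefficient field, as well as the
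final passage from $(1-\varphi)M^{\Psi=1}$ to perfectness. The results of
\cite{SS} on universal norms are neither used nor discussed.

\section*{AI Disclosure}
This article, including its proofs, was produced by an AI system.

\section{Notation and preliminaries}\label{sec:prelim}

Let $\pi$ be the chosen uniformiser and $q=|o_K/\pi o_K|$. We write $T$ for
a coordinate on the Lubin--Tate group, $[a](T)$ for its endomorphisms, $t$
for its logarithm and $\chi\colon\Gamma_K\cong o_K^\times$ for its
character. Thus $\chi(\Gamma_m)=1+\pi^mo_K$. We fix $n\geq1$ such that
$\pi^{-n}\log\chi\colon\Gamma_n\to o_K$ is an isomorphism.\footnote{This
holds for $n\gg0$, and whenever $\Gamma_n\cong o_K$ as $K$-analytic groups.
Indeed, such an isomorphism has the form $c\log\chi$, and computing the
index of $\Gamma_m$ for $m\gg0$ gives $|c|=|\pi|^{-n}$.} For an interval
$I\subseteq[0,1)$, let $\cR_F^I$ be the ring of analytic functions over $F$
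on $\{|T|\in I\}$, and let $|\cdot|_r$ be the Gauss norm of radius $r$.

\subsection{Distribution algebras}
Put $D=D_F=\cD^K(\Gamma_n,F)\cong\cD^K(o_K,F)$.

\begin{thm}[{\cite[\S\S2--3]{ST01}}]\label{thm:fourier}
The $K$-analytic characters of $o_K$ form a smooth, geometrically
connected, quasi-Stein curve $\fX$ over $K$, and
$\cD^K(o_K,F)=\mathcal{O}(\fX_F)$. There is $\Omega\in\CC_p^\times$ such
that the series $\eta_b=\exp(b\Omega t)$, for $b\in o_K$, lie in
$1+To_{\CC_p}[[T]]$, and such that $z\mapsto(b\mapsto\eta_b(z))$ identifies
the Lubin--Tate group over $\CC_p$ with $\fX_{\CC_p}$. The resulting
topological isomorphism $\cD^K(o_K,\CC_p)\cong\cR_{\CC_p}^{[0,1)}$ sends
the Dirac distribution at $b$ to $\eta_b$.
\end{thm}

In particular $D$ is a domain and $D_{\CC_p}=\CC_p\widehat\otimes_FD_F$.
Let $Z\in\cD^K(o_K,\CC_p)$ correspond to $T$. For $m\geq n$, let
$Z_m\in\cD^K(\Gamma_m,\CC_p)$ correspond to $Z$ under the chart
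$\pi^{-m}\log\chi$. Since $\eta_{\pi b}=\eta_b\circ[\pi]$, we have
$Z_m=[\pi^{m-n}](Z_n)$.

\begin{prop}\label{prop:D}\leavevmode
\begin{enumerate}[(i)]
\item Finitely generated submodules of $D^k$ are closed, and closed
submodules of $D^k$ are finitely generated projective.
\item The global sections of a vector bundle on $\fX_F$ form a finitely
generated projective $D$-module of the same rank.
\item Every finitely presented $D$-module is coadmissible.
\end{enumerate}
\end{prop}

\begin{proof}
These hold on any smooth connected quasi-Stein curve. See
\cite[Lemmas 1.1.5 and 1.1.9]{BSX} for (i),
\cite[Proposition 1.1.13]{BSX} for (ii), which is due to Gruson, and
\cite[Corollary 3.4]{ST03} for (iii).
\end{proof}

\subsection{Analytic \texorpdfstring{$(\varphi,\Gamma_K)$}{(phi,Gamma)}-modules on annuli}
Throughout, $M$ is a $K$-analytic $(\varphi,\Gamma_K)$-module of rank $d$
over $\cR_F$. By definition it has a finitely generated projective model
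over some $\cR_F^{[r_0,1)}$. We may assume that $r_0\in p^{\QQ}$ and
$r_0>|\pi|^{q/(q-1)}$. Put $r_i=r_0^{1/q^i}$. The preimage under $[\pi]$ of
the circle (resp.\ closed disc) of radius $r_i$ is then the circle (resp.\
closed disc) of radius $r_{i+1}$.

We write $M_{[i,j]}$, $M_{[i]}$ and $M_{[i,\infty)}$ for the sections of
the model over $r_i\leq|T|\leq r_j$, over $|T|=r_i$ and over
$r_i\leq|T|<1$. The first two are Banach spaces. Restriction maps are
injective with dense image, and we treat them as inclusions, so that
\[
M_{[i,\infty)}=\bigcap_jM_{[i,j]},\qquad M=\bigcup_iM_{[i,\infty)}.
\]
The image of $x$ in $M_{[i]}$ is denoted by $x|_i$. We have continuous
$\Gamma_K$-equivariant maps
\[
\varphi\colon M_{[i,j]}\to M_{[i+1,j+1]},\qquad
\Psi\colon M_{[i+1,j+1]}\to M_{[i,j]},
\]
compatible with restriction. The linearisation of $\varphi$ is bijective,
and $\Psi$ is determined by
\begin{equation}\label{eq:psi}
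\varphi\Psi\bigl(f\varphi(x)\bigr)
=\frac1q\sum_{[\pi](z)=0}f(T+_{\mathrm{LT}}z)\,\varphi(x).
\end{equation}

On $M_{[i,j]}$ the operator norm of $\gamma-1$ tends to $0$ as $\gamma\to1$
(cf.\ \cite[Lemma 1.5.3]{SteFin}). Thus $K$-analyticity means that
$\gamma=\exp(\log\chi(\gamma)\cdot\nabla)$ for $\gamma$ near $1$, with a
bounded operator $\nabla$. Distributions act by integrating the locally
analytic function $\Gamma_K\to\End(M_{[i,j]})$. This action is continuous
and commutes with $\varphi$, $\Psi$ and restriction.

\subsection{Compact operators}
An operator between Banach spaces is \textbf{compact} if it is a norm limit
of bounded operators of finite rank. It is \textbf{Fredholm} if its kernel
and cokernel are finite-dimensional, in which case its image is closed by
the open mapping theorem. The sum of an isomorphism and a compact operator
is Fredholm, because it is also the sum of an isomorphism and an operator
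of finite rank. The spaces $M_{[i,j]}$ are of countable type, so their
finite-dimensional subspaces have closed complements.

For a Laurent series $f$, let $f_+$ and $f_-$ be the sums of its terms of
degree $\geq0$ and $<0$. As the model of $M$ is projective, we can fix
finitely many elements $w_l$ of it and linear forms $\lambda_l$ on it with
$x=\sum_l\lambda_l(x)w_l$ for all $x$. Put
$x_\pm=\sum_l\lambda_l(x)_\pm w_l$. Then $x=x_++x_-$, and the maps
\[
M_{[i]}\to M_{[0,i]},\quad x\mapsto x_+,\qquad\qquad
M_{[i]}\to M_{[i,\infty)},\quad x\mapsto x_-
\]
are continuous. If $x$ is defined on an annulus, then $x_\pm$ can be
computed on any circle in it.

\begin{lem}\label{lem:compact}\leavevmode
\begin{enumerate}[(i)]
\item The restriction $M_{[i,j]}\to M_{[i',j']}$ is compact if
$i<i'\leq j'<j$.
\item An operator with values in $M_{[i,j]}$ is compact if its composites
with the restrictions to $M_{[i]}$ and to $M_{[j]}$ are compact.
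\end{enumerate}
\end{lem}

\begin{proof}
For (i), truncate the Laurent series $\lambda_l(x)$. For (ii), use
$x=(x|_i)_-+(x|_j)_+$.
\end{proof}

\section{The operator \texorpdfstring{$\Psi-1$}{Psi-1} on closed annuli}

The action of $\Gamma_K$ plays no part in this section. For $m\geq3$ we put
\[
X_m=\ker\bigl(\Psi-1\colon M_{[2,m+1]}\to M_{[2,m]}\bigr),\qquad
E_m=(M_{[m,m+1]})^{\Psi=0}.
\]
Every $x\in M$ satisfies $\Psi^kx\in M_{[2,\infty)}$ for $k\gg0$. Hence
$M_{[2,\infty)}$ surjects onto $M/(\Psi-1)M$, and
$M^{\Psi=1}=\bigcap_mX_m$ is a closed subspace of the Fr\'echet space
$M_{[2,\infty)}$.

\subsection{An approximate right inverse}
For $u\in M_{[2,m]}$ define
\[
Qu=\varphi(u_+)-u_-\in M_{[2,m+1]},\qquad
Su=\varphi(u_+)+\Psi(u_-)\in M_{[1,m+1]}.
\]
These formulas do not depend on $m$, and $\Psi\varphi=1$ gives
\begin{equation}\label{eq:parametrix}
(\Psi-1)Q=1-S.
\end{equation}
Since $S$ enlarges the annulus at both ends, it is a compact endomorphism
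of $M_{[2,m]}$.

\begin{lem}\label{lem:dense}\leavevmode
\begin{enumerate}[(i)]
\item $M/(\Psi-1)M$ is the quotient of $M_{[2,\infty)}$ by a closed
subspace of finite codimension.
\item $M^{\Psi=1}$ is dense in $X_m$.
\end{enumerate}
\end{lem}

\begin{proof}
The subspace $L=(1-S)M_{[2,m]}$ is closed and of finite codimension in
$M_{[2,m]}$. For $u\in M_{[2,m]}$ we have
\begin{equation}\label{eq:regular}
(1-S)u\in M_{[2,\infty)}\quad\Longrightarrow\quad u,\,Qu\in M_{[2,\infty)},
\end{equation}
because $u=(1-S)u+Su$ then lies in $M_{[2,m+1]}$, hence in $M_{[2,m+2]}$,
and so on. By \eqref{eq:parametrix} and \eqref{eq:regular}, $(\Psi-1)M$
contains $L\cap M_{[2,\infty)}$. This proves (i).

The preimage $L'$ of $L$ under $\Psi-1$ is closed and of finite codimension
in $M_{[2,m+1]}$. It therefore meets the dense subspace $M_{[2,\infty)}$ in
a dense subspace of $L'$. Given $x\in X_m\subseteq L'$, choose
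$x_k\in L'\cap M_{[2,\infty)}$ tending to $x$. Then $(\Psi-1)x_k\to0$ in
$L$, and the open mapping theorem provides $u_k\to0$ in $M_{[2,m]}$ with
$(1-S)u_k=(\Psi-1)x_k$. By \eqref{eq:parametrix} and \eqref{eq:regular} the
elements $x_k-Qu_k$ lie in $M^{\Psi=1}$, and they tend to $x$.
\end{proof}

\subsection{The Fredholm property}

\begin{prop}\label{prop:fredholm}
Suppose that $E_m=E'\oplus E''$ with closed subspaces for which the
restrictions $E'\to M_{[m]}$ and $E''\to M_{[m+1]}$ are compact. Let $\pr$
be the projection onto $E'$. Then
\[
\pr\circ(1-\varphi)\colon X_m\to E'
\]
is Fredholm. Moreover $1-\varphi\colon X_m\to E_m$ has closed image, and
its kernel is $M^{\varphi=1}$, which is therefore finite-dimensional.
\end{prop}

\begin{proof}
The operator $1-\varphi\Psi$ projects $M_{[m,m+1]}$ onto $E_m$ and agrees
with $1-\varphi$ on $X_m$. Put
$\beta=\pr\circ(1-\varphi\Psi)\colon M_{[m,m+1]}\to E'$.

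\emph{The kernel.} If $x\in X_m$ and $\beta x=0$, then
$(1-\varphi)x\in E''$, and
\[
x|_2=\Psi(x|_3),\qquad
x|_{m+1}=\varphi(x|_m)+\bigl((1-\varphi)x\bigr)|_{m+1}.
\]
The three terms on the right are compact as operators in $x$: the first two
because $2<3\leq m<m+1$, and the third by the hypothesis on $E''$. By Lemma
\ref{lem:compact}(ii) the inclusion $X_m\cap\ker\beta\to M_{[2,m+1]}$ is
compact. An operator of finite rank at distance $<1$ from this inclusion is
injective, so $X_m\cap\ker\beta$ is finite-dimensional.

\emph{The cokernel.} Let $y$ vary in $E'$. Since $y_-$ can be computed from
$y|_m$, the operator $y\mapsto y_-\in M_{[m,m+1]}$ is compact. Thus
$y\mapsto\beta(y_+)=y-\beta(y_-)$ is the identity up to a compact operator.

We claim that $y\mapsto(\Psi-1)y_+\in M_{[2,m]}$ is compact. The term $y_+$
is compact because it factors through $M_{[0,m+1]}$. The term $\Psi(y_+)$
factors through $M_{[0,m]}$, so its restriction to $M_{[2]}$ is compact. As
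$\Psi y=0$, its restriction to $M_{[m]}$ equals $-\Psi(y_-|_{m+1})$, which
is compact as well. Lemma \ref{lem:compact}(ii) proves the claim.

Together with \eqref{eq:parametrix}, this shows that the composite
\[
M_{[2,m]}\oplus E'\xrightarrow{(u,y)\mapsto Qu+y_+}M_{[2,m+1]}
\xrightarrow{(\Psi-1,\,\beta)}M_{[2,m]}\oplus E'
\]
differs by a compact operator from the isomorphism
$(u,y)\mapsto(u,\beta Qu+y)$. Hence $(\Psi-1,\beta)$ has finite-dimensional
cokernel, and $y\mapsto(0,y)$ embeds $E'/\beta(X_m)$ in this cokernel.

\emph{The remaining assertions.} Being Fredholm on $X_m$, the operator
$\beta$ is bounded below on a closed subspace of finite codimension. So is
$1-\varphi$, which therefore has closed image. If $x\in X_m$ satisfies
$x=\varphi(x)$ in $M_{[m,m+1]}$, then this equation extends $x$
successively to $M_{[2,m+2]}$, $M_{[2,m+3]}$, and so on, whence
$x\in M^{\varphi=1}$. Conversely
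$M^{\varphi=1}\subseteq M^{\Psi=1}\subseteq X_m$.
\end{proof}

\section{Finiteness and rank of \texorpdfstring{$M^{\Psi=1}$}{the Psi-invariants}}

Recall that the \textbf{heart} of $M$ is the $D$-module
\[
\cC(M)=M^{\Psi=1}/M^{\varphi=1}\cong(1-\varphi)M^{\Psi=1}.
\]
It is a Fr\'echet space for the quotient topology. Until Section
\ref{sec:descent} we take $F=\CC_p$. Put $B=\cR_{\CC_p}^{[r_0,r_1]}$ and
write $B=A\oplus B_-$, where $A=\cR_{\CC_p}^{[0,r_1]}$ and $B_-$ consists
of the series involving only negative powers of $T$.

\subsection{Submodules with Fredholm projection}

\begin{lem}\label{lem:lattice}
Let $Y\subseteq B^N$ be an $A$-submodule whose projection to $A^N$ has
finite-dimensional kernel and cokernel. Then $Y$ is finitely generated over
$A$ and has rank $N$.
\end{lem}

\begin{proof}
Let $e_1,\dots,e_N$ be the standard basis. As the cokernel is
finite-dimensional, there are non-zero polynomials $p_i(T)$ and elements
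$y_i\in Y\cap(p_ie_i+B_-^N)$. Let $U$ be the matrix with columns $y_i$. Its
off-diagonal entries lie in $B_-$, so $\det U$ has the same term of highest
degree as $\prod p_i$. Thus $\det U\neq0$. By Weierstrass preparation
$B/(\det U)$ is finite-dimensional, so $Y\cap UB^N$ has finite codimension
in $Y$.

Let $k=\max\deg p_i$. We have $UA^N\subseteq Y$ and
$UB_-^N\subseteq T^kB_-^N$, whence
\[
Y\cap UB^N\subseteq UA^N+(Y\cap T^kB_-^N).
\]
The last summand projects to polynomials of degree $<k$ with
finite-dimensional kernel, so it is finite-dimensional. Therefore
$UA^N\cong A^N$ has finite codimension in $Y$.
\end{proof}

\subsection{The action of \texorpdfstring{$Z_m$ on $E_m$}{Zm on Em}}

\begin{lem}\label{lem:Z}
For $m\gg0$ and $N=[\Gamma_K:\Gamma_m]d$ there is an isomorphism of Banach
spaces $\theta\colon B^N\to E_m$ such that $\theta\circ T=Z_m\circ\theta$
and such that $E'=\theta(A^N)$ and $E''=\theta(B_-^N)$ satisfy the
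hypothesis of Proposition \ref{prop:fredholm}.
\end{lem}

\begin{proof}
The map $[\pi^m]$ is a Galois covering of the annulus
$r_0\leq|T|\leq r_1$ by the annulus $r_m\leq|T|\leq r_{m+1}$, whose group
consists of the translations by $\pi^m$-torsion points. By Theorem
\ref{thm:fourier} the units $\eta_b$, with $b$ running through
representatives of $o_K/\pi^mo_K$, are eigenfunctions for this group, one
for each character. The isotypic decomposition therefore reads
\[
M_{[m,m+1]}=\bigoplus_{b\in o_K/\pi^mo_K}\eta_b\,\varphi^m(M_{[0,1]}).
\]
By \eqref{eq:psi}, $\varphi\Psi$ is the identity on the summands with
$\pi\mid b$ and vanishes on the others. Put $\iota(x)=\eta_1\varphi^m(x)$.
Since $\gamma\eta_1=\eta_{\chi(\gamma)}$, we obtain
\begin{equation}\label{eq:induced}
E_m=\bigoplus_{\gamma\in\Gamma_K/\Gamma_m}\gamma\,\iota(M_{[0,1]}).
\end{equation}

For $b\in o_K$ let $\gamma_b\in\Gamma_m$ be given by
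$\chi(\gamma_b)=\exp(\pi^mb)$, and put $c=\pi^{-m}(\exp(\pi^mb)-1)$. Then
$\gamma_b\iota(x)=\iota(\eta_c\gamma_bx)$. Integrating against $Z$ gives
\[
Z_m\circ\iota=\iota\circ H_m,\qquad
H_m=\int_{o_K}\eta_c\gamma_b\,dZ(b).
\]
On each of the spaces $V=M_{[0,1]},M_{[0]},M_{[1]}$ we have, for $m\gg0$,
\[
\eta_c\gamma_b=\eta_b\,G_m(b),\qquad
G_m(b)=\exp\bigl((c-b)\Omega t\bigr)\exp(\pi^mb\nabla).
\]
Here $t$ and $\nabla$ are fixed bounded operators and
$c-b=\sum_{k\geq2}\pi^{m(k-1)}b^k/k!$. So $G_m$ is a power series in $b$
over $\End(V)$ which tends to $1$ in the Gauss norm as $m\to\infty$. The
function $b\mapsto\eta_b\in\End(V)$ is analytic on the cosets of an open
subgroup independent of $m$, and integration against $Z$ is bounded on the
Banach space of such functions. Hence, in operator norm,
\[
H_m\longrightarrow\int_{o_K}\eta_b\,dZ(b)=T.
\]

As $B$ is a principal ideal domain, we may identify $M_{[0,1]}$ with $B^d$
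by means of a basis $v_1,\dots,v_d$. For $m\gg0$ the operator
$T^{-1}H_m-1$ has norm $\leq\frac12$ for both $|\cdot|_{r_0}$ and
$|\cdot|_{r_1}$. Then $H_m$ is invertible. Since $T$ multiplies
$|\cdot|_{r_i}$ by $r_i$, the ultrametric inequality shows that
$H_m^k-T^k$ has norm $\leq\frac12r_i^k$ for $|\cdot|_{r_i}$, for all
$k\in\ZZ$ and $i=0,1$. Consequently
\[
\theta_0\colon B^d\to M_{[0,1]},\qquad
(f_l)_l\mapsto\sum_lf_l(H_m)v_l
\]
is well defined and satisfies $|\theta_0f-f|_{r_i}\leq\frac12|f|_{r_i}$. It
is thus an isomorphism, and $\theta_0\circ T=H_m\circ\theta_0$.

Let $\theta$ be the sum of the maps $\gamma\circ\iota\circ\theta_0$ over
representatives $\gamma$ of $\Gamma_K/\Gamma_m$. By \eqref{eq:induced} it
is an isomorphism, and it carries $T$ to $Z_m$. For $i=0,1$ the map
$f\mapsto\theta(f)|_{m+i}$ is bounded for $|\cdot|_{r_i}$. Truncating
series shows that it is compact on $A^N$ for $i=0$ and on $B_-^N$ for
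$i=1$.
\end{proof}

\subsection{The heart over \texorpdfstring{$\CC_p$}{Cp}}

\begin{prop}\label{prop:heart}
For $F=\CC_p$ the space $M^{\varphi=1}$ is finite-dimensional, and $\cC(M)$
is a finitely generated projective $D$-module of rank
$[\Gamma_K:\Gamma_n]d$.
\end{prop}

\begin{proof}
Let $m\gg0$. By Lemma \ref{lem:Z} and Proposition \ref{prop:fredholm},
$M^{\varphi=1}$ is finite-dimensional and $1-\varphi$ identifies the Banach
space $Y_m=X_m/M^{\varphi=1}$ with a closed $D$-submodule of $E_m$.

View $D$ as the ring of functions on the disc $|Z_n|<1$, and $A$ as the
ring of functions on the disc $|Z_m|\leq r_1$. Since
$Z_m=[\pi^{m-n}](Z_n)$, the ring
\[
D_m=D\otimes_{\cD^K(\Gamma_m,\CC_p)}A
\]
is the ring of functions on $|Z_n|\leq r_{m-n+1}$. It is a principal ideal
domain, free of rank $[\Gamma_n:\Gamma_m]$ over $A$, and it contains $D$ as
a dense subring. Through $\theta$ the ring $A$ acts continuously on $E_m$.
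By the density of the polynomials in $Z_m$, this action commutes with that
of $D$ and agrees with it on $\cD^K(\Gamma_m,\CC_p)$. So $D_m$ acts
continuously on $E_m$, and it preserves the closed $D$-submodule $Y_m$.

Proposition \ref{prop:fredholm} says that $\theta^{-1}(Y_m)\subseteq B^N$
satisfies the hypothesis of Lemma \ref{lem:lattice}. Thus $Y_m$ is a
finitely generated torsion-free $A$-module of rank $[\Gamma_K:\Gamma_m]d$.
As $D_m$ is a domain and finite over $A$, it is torsion-free over $D_m$
too. Hence $Y_m$ is free of rank $[\Gamma_K:\Gamma_n]d$ over $D_m$.

The map $Y_{m+1}\to Y_m$ is continuous and $D$-linear, hence
$D_{m+1}$-linear, and it has dense image by Lemma \ref{lem:dense}(ii).
Every submodule of a finitely generated Banach module over the affinoid
algebra $D_m$ is closed, so
\[
D_m\otimes_{D_{m+1}}Y_{m+1}\to Y_m
\]
is surjective. Both sides are free of the same rank, so it is bijective.
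The $Y_m$ therefore form a vector bundle of rank $[\Gamma_K:\Gamma_n]d$ on
the open disc, with global sections
$\bigcap_m(X_m/M^{\varphi=1})=\cC(M)$. Now apply Proposition
\ref{prop:D}(ii).
\end{proof}

\subsection{Descent and perfectness}\label{sec:descent}
Let $F$ be arbitrary again. The $F$-Banach space $\CC_p$ is of countable
type, so it has a topological basis (cf.\ \cite[Corollary 2.3.9]{PGS}),
which we choose to contain $1$. For an $F$-Fr\'echet space $V$ this
identifies $V_{\CC_p}=\CC_p\widehat\otimes_FV$ with the space of null
sequences in $V$ indexed by the basis. Here $V$ is one of the coordinates,
and maps of the form $g_{\CC_p}$ act coordinatewise. In particular
$V\mapsto V_{\CC_p}$ commutes with kernels and with quotients by closed
subspaces.

\begin{lem}\label{lem:descent}
Let $P$ be an $F$-Fr\'echet space with a continuous action of $D$. If
$P_{\CC_p}$ is finitely generated projective over $D_{\CC_p}$, then $P$ is
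finitely generated projective over $D$, of the same rank.
\end{lem}

\begin{proof}
By the open mapping theorem, $P_{\CC_p}$ is a topological direct summand of
some $(D_{\CC_p})^k$. Taking coordinates gives continuous $D$-linear maps
$f_1,f_2,\ldots\colon P\to D$ whose kernels have zero intersection. Put
$g_j=(f_1,\dots,f_j)\colon P\to D^j$. The kernels of the maps
$(g_j)_{\CC_p}$ form a decreasing chain of saturated submodules in a module
of finite rank over a domain, so the chain is stationary. Intersecting it
with $P$, we see that some $g=g_j$ is injective.

The image of $g_{\CC_p}$ is finitely generated, hence closed by Proposition
\ref{prop:D}(i). Since $g_{\CC_p}$ acts coordinatewise,
$g(P)=D^j\cap g_{\CC_p}(P_{\CC_p})$. Thus $P\cong g(P)$ is closed in $D^j$,
and so finitely generated projective by the same proposition. It is then a
topological direct summand of a finite free module. This gives
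$P_{\CC_p}=D_{\CC_p}\otimes_DP$ and the equality of ranks.
\end{proof}

\begin{thm}\label{thm:main}
The heart $\cC(M)$ is finitely generated projective over
$D=\cD^K(\Gamma_n,F)$, and $M^{\Psi=1}$ is finitely presented and
coadmissible. Both have rank $[\Gamma_K:\Gamma_n]\rank(M)$. The complex
$C_\Psi(M)$ is perfect over $D$ and over $\cD^K(\Gamma_K,F)$.
\end{thm}

\begin{proof}
Let $M_{\CC_p}$ be the $(\varphi,\Gamma_K)$-module over $\cR_{\CC_p}$
obtained by extending scalars in the model of $M$. The spaces $M^{\Psi=1}$
and $M^{\varphi=1}$ are kernels of continuous maps
$M_{[2,\infty)}\to M_{[3,\infty)}$, so their formation commutes with this
extension. Hence $\cC(M)_{\CC_p}=\cC(M_{\CC_p})$. Proposition
\ref{prop:heart} and Lemma \ref{lem:descent} now give the assertions about
$\cC(M)$ and show that $M^{\varphi=1}$ is finite-dimensional.

Let $V$ be $M^{\varphi=1}$ or $M/(\Psi-1)M$. It is a finite-dimensional
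Hausdorff space on which $D$ acts continuously; in the second case this is
Lemma \ref{lem:dense}(i). The kernel of a surjection $D^k\to V$ is closed,
hence finitely generated projective. So $V$ is finitely presented, perfect
and of rank $0$. The assertions about
$M^{\Psi=1}\cong M^{\varphi=1}\oplus\cC(M)$ follow, using Proposition
\ref{prop:D}(iii). Both cohomology groups of $C_\Psi(M)$ are perfect over
$D$, and hence so is the complex.

Finally, $\cD^K(\Gamma_K,F)$ is free over $D$ on representatives of
$\Gamma_K/\Gamma_n$. The map
\[
x\mapsto\frac{1}{[\Gamma_K:\Gamma_n]}
\sum_{\gamma\in\Gamma_K/\Gamma_n}\gamma\otimes\gamma^{-1}x
\]
makes $C_\Psi(M)$ a direct summand of $\cD^K(\Gamma_K,F)\otimes_DC_\Psi(M)$,
which is perfect over $\cD^K(\Gamma_K,F)$.
\end{proof}

\subsection{The Euler--Poincar\'e formula}
Place $C_\Psi(M)$ in degrees $0$ and $1$. The analytic cohomology
$H^i_{an}(\Gamma_n,M)$ is the cohomology of
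$\mathbf{R}\Hom_D(F,C_\Psi(M))$.

\begin{cor}\label{cor:EP}
The spaces $H^i_{an}(\Gamma_n,M)$ are finite-dimensional, and
\[
\sum_i(-1)^i\dim_FH^i_{an}(\Gamma_n,M)=-[\Gamma_K:\Gamma_n]\rank(M).
\]
\end{cor}

\begin{proof}
The augmentation ideal $\mathfrak a\subset D$ is closed, hence invertible
by Proposition \ref{prop:D}(i). If $P$ is finitely generated projective,
then $\Ext^i_D(F,P)$ vanishes for $i\neq1$, while
$\Ext^1_D(F,P)=\mathfrak a^{-1}P/P$ has dimension $\rank P$. By additivity,
for a perfect complex $C$ the cohomology of $\mathbf{R}\Hom_D(F,C)$ is
finite-dimensional with Euler--Poincar\'e characteristic
$-\sum_i(-1)^i\rank H^i(C)$. Take $C=C_\Psi(M)$ and apply Theorem
\ref{thm:main} and Lemma \ref{lem:dense}(i).
\end{proof}

For the cyclotomic tower over $\QQ_p$, this is the formula that Liu
\cite{Liu} derived from Tate's theorem by means of slope filtrations. In
the present argument the number $[\Gamma_K:\Gamma_n]\rank(M)$ arises from
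counting the summands in \eqref{eq:induced}.

\end{document}
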